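\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\G{\boldsymbol G}
\newcommand\T{\boldsymbol T}
\newcommand\vv{\boldsymbol v}
\newcommand\SIGMA{\boldsymbol\sigma}
\newcommand\TAU{\boldsymbol\tau}
\newcommand\LAMBDA{\boldsymbol\lambda}
\newcommand\THETA{\boldsymbol\vartheta}
\newcommand\dc{d_{k,\mathrm{cond}}}
\newcommand\Erw{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\TV[1]{\left\|{#1}\right\|_{\mathrm{TV}}}
\newcommand\bck[1]{\left\langle{#1}\right\rangle}
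\newcommand\whp{w.h.p.}

\begin{document}

\title{A short proof of the local convergence of random graph colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coja-Oghlan, Efthymiou and Jaafari proved that for large $k$ and average degrees below the condensation threshold,
a random $k$-coloring of the random graph $\G(n,m)$ induces asymptotically independent, uniform colorings on the bounded-depth neighborhoods of any fixed number of random vertices.
We give a short proof of this theorem, valid for all $k\geq3$.
It uses only the property that characterises the condensation threshold, namely that the number of $k$-colorings equals its expectation up to a factor of $\exp(o(n))$.
From there the argument needs nothing beyond first moments and the bounded differences inequality.
The main step detects correlations by adding a few fresh random edges.
\end{abstract}

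\maketitle

\section{Introduction and results}

\noindent{\em
We fix $k\geq3$ and $d>0$ and put $q=1-1/k$.
By $\G(n,m)$ we mean a uniformly random graph with $m$ edges on $[n]=\{1,\ldots,n\}$, and $\G$ stands for $\G(n,m)$ with $m=\lceil dn/2\rceil$.
An event holds ``\whp'' if its probability tends to one as $n\to\infty$.}

\subsection{Background and motivation}
A bounded neighborhood of a typical vertex of $\G$ is a tree, and the $k$-colorings of a tree are easy to describe.
But the leaves of this tree are connected to each other through the rest of the graph.
It is therefore conceivable that some colorings of the tree extend to far more colorings of $\G$ than others.
Krzakala et al.~\cite{pnas} predicted that such long-range effects are absent below the {\em condensation threshold}.
Write $\cS(G)$ for the set of $k$-colorings of a graph $G$ and $Z(G)=|\cS(G)|$.
As in~\cite{CEJ}, we define the threshold by
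\begin{equation}\label{eqdc}
\dc=\inf\Big\{d>0:\limsup_{n\to\infty}\Erw[Z(\G)^{1/n}]<kq^{d/2}\Big\}.
\end{equation}

For $d<2(k-1)\ln(k-1)$, the asymptotic independence of the colors of a few random vertices follows from the work of Gerschenfeld and Montanari~\cite{GM} and of Montanari, Restrepo and Tetali~\cite{MRT}.
Coja-Oghlan, Efthymiou and Jaafari~\cite{CEJ} treated entire neighborhoods and all $d<\dc$, for $k$ larger than a constant $k_0$.
Their proof combines the second moment analyses of~\cite{AN,CV}, a bound on the cluster size from~\cite{Cond}, and the theorem of~\cite{Silent} that $\ln Z(\G)$ has bounded fluctuations.
These yield contiguity with respect to a model with two planted colorings, whose local structure is then analysed.
Later Coja-Oghlan, Kapetanopoulos and M\"uller~\cite[Theorem~1.4]{CKM} proved local convergence around a random vertex for every $k\geq3$.
They build on~\cite{Charting,CKPZ} and first determine the limiting distribution of the suitably normalised number of colorings.

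The purpose of this paper is to show that none of this fine information is needed.
The exponential order of the number of colorings, at any degree larger than $d$, already determines the local limit.

\subsection{Results}
We recall the setting of~\cite{CEJ}.
A {\em rooted $k$-colored graph} is a connected, locally finite graph on a countable set of reals, together with a root and a $k$-coloring.
Isomorphisms have to preserve the root, the colors and the order of the vertices, and $\cG_k$ is the set of isomorphism classes.
The operator $\partial^\omega$ deletes all vertices at distance more than $\omega$ from the root;
likewise $\partial^\omega(G,v)$ is the ball of radius $\omega$ about $v$ in $G$.
The topology of $\cG_k$ is generated by the functions $\Gamma'\mapsto\one\{\partial^\omega\Gamma'=\partial^\omega\Gamma\}$.
The space $\cP(\cG_k^l)$ of probability measures on the product $\cG_k^l$ and the space $\cP^2(\cG_k^l)=\cP(\cP(\cG_k^l))$ are given their weak topologies.

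Suppose that $G$ is finite and $k$-colorable and that $v_1,\ldots,v_l$ are vertices of $G$.
A uniformly random $k$-coloring of $G$ turns the components of $v_1,\ldots,v_l$, rooted at these vertices, into a random element of $\cG_k^l$.
Call its law $\lambda(G,v_1,\ldots,v_l)$.
With $\vv_1,\ldots,\vv_l\in[n]$ uniform and independent, let $\LAMBDA_{n,m,k}^l\in\cP^2(\cG_k^l)$ be the law of $\lambda(\G,\vv_1,\ldots,\vv_l)$ given that $\G$ is $k$-colorable.

For a locally finite rooted tree $T$, let $\lambda(T)\in\cP(\cG_k)$ be the law of the following coloring.
The root receives a uniform color, and every other vertex independently receives a uniform color different from that of its parent.
If $T$ is finite, this is the uniform $k$-coloring of $T$.
Let $\T^1,\ldots,\T^l$ be independent Galton-Watson trees with offspring distribution $\mathrm{Po}(d)$, whose vertices are independent uniform points of $[0,1]$.
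Let $\THETA_{d,k}^l\in\cP^2(\cG_k^l)$ be the law of $\bigotimes_{i}\lambda(\T^i)$.
In~\cite{CEJ} this measure is introduced as the limit, for $\omega\to\infty$, of the law of $\bigotimes_i\lambda(\partial^\omega\T^i)$.
The two definitions agree by~\eqref{eqW} below.

\begin{theorem}\label{Thm_main}
If $k\geq3$, $0<d<\dc$ and $l\geq1$, then $\LAMBDA_{n,m,k}^l\to\THETA_{d,k}^l$ as $n\to\infty$.
\end{theorem}

For $k\geq k_0$ this is~\cite[Theorem~1.1]{CEJ}.
We obtain it from a statement that does not mention $\dc$.
Let $\mu_G$ be the uniform distribution on $\cS(G)$, and for a subgraph $B$ let $\mu_{G|B}$ be its marginal on $V(B)$.
Total variation distances that involve $\mu_G$ or its marginals are set to one if $G$ has no $k$-coloring.

\begin{theorem}\label{Thm_gen}
Let $k\geq3$ and $0<d<D$, and suppose that
\begin{equation}\label{eqH}
Z(\G(n,\lceil Dn/2\rceil))^{1/n}\to kq^{D/2}\qquad\mbox{in probability.}
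\end{equation}
Then for all $l\geq1$ and $\omega\geq0$, writing $B=\partial^\omega(\G,\vv_1)\cup\cdots\cup\partial^\omega(\G,\vv_l)$, we have
\begin{equation}\label{eqTV}
\Erw\TV{\mu_{\G|B}-\mu_B}\to0,
\end{equation}
and $\LAMBDA_{n,m,k}^l\to\THETA_{d,k}^l$.
The same is true if $n$ is restricted to a subsequence throughout.
\end{theorem}

Condition~\eqref{eqH} is the usual meaning of ``$D$ lies below the condensation threshold'' (cf.~\cite[Section~1.2]{CKPZ}).
Because~\eqref{eqdc} is phrased with a limit superior, by itself it yields~\eqref{eqH}, and hence Theorem~\ref{Thm_main}, along a subsequence.
To cover all $n$ we quote from~\cite{Cond,CKPZ} that this limit superior is a limit for $d<\dc$; see Section~\ref{Sec_cond}.
That result is substantial, but it concerns only the exponential order of $Z$, and both earlier proofs rely on stronger forms of it.
We quote nothing else about colorings.

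\begin{corollary}\label{Cor_TV}
If $k\geq3$ and $0<d<\dc$, then~\eqref{eqTV} holds for all $l\geq1$ and $\omega\geq0$.
\end{corollary}

The case $\omega=0$ says that the colors of $l$ random vertices are asymptotically independent and uniform, as predicted in~\cite{pnas}.

\subsection{Techniques and outline}
The proof of Theorem~\ref{Thm_gen} has three steps.
In Section~\ref{Sec_planted} we show that, under~\eqref{eqH}, an exponentially unlikely event remains exponentially unlikely when graphs are weighted by their number of colorings.
Section~\ref{Sec_overlap} contains the main idea.
Suppose that many colorings of $\G$ split some vertex set $U$ unevenly among the $k$ colors, and add fresh random edges to raise the average degree from $d$ to $D$.
Given that one of these colorings survives, too few of the new edges fall inside $U$.
Since the new edges are independent of $U$, such a shortage is exponentially unlikely, and this contradicts the first step.
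Hence most colorings split $U$ evenly, whatever $U$ is, and so the colors of a few random vertices are nearly independent.
Finally, in Section~\ref{Sec_lwc} we delete the edges of the neighborhoods, apply this independence to the remaining graph, and put the edges back.

Several ingredients have precedents.
The comparison with a planted model is due to Achlioptas and Coja-Oghlan~\cite{Barriers}.
Concentration of a positive temperature partition function has been used for this comparison before, e.g., in~\cite{Cond,Charting,CKPZ}, and Proposition~\ref{Prop_rare} is a variant of those arguments.
The second step is an instance of the principle that recovering a planted partition allows one to detect it.
Mossel, Sly and Sohn~\cite{MSS} prove this for the stochastic block model by differentiating the planted free energy.
Ding, Hua, Slot and Steurer~\cite{DHSS}, in work on computational hardness, test an estimate of the partition on held-out edges, and our test is of the same kind.
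Passing from two replicas to the joint law of several vertices goes back to~\cite{GM}, and deleting and restoring a few edges is the basic move of the cavity method~\cite{MM}.
The contribution here is to run the held-out test on the exponential scale, where it replaces the second moment, cluster size and contiguity arguments.

\section{Preliminaries}

\subsection{Notation}
Asymptotic notation refers to $n\to\infty$ with all other parameters fixed, and $n$ is always assumed to be large.
For a $k$-colorable graph $G$ we write $\bck{\,\cdot\,}_G$ for the average over independent samples $\SIGMA,\TAU$ from $\mu_G$.

Let $\G_m^*$ be the multigraph on $[n]$ given by a sequence of $m$ independent uniform elements of $[n]^2$.
A multigraph with a loop has no coloring.
For $m=O(n)$ the multigraph $\G^*_m$ is simple with probability
$\prod_{j=0}^{m-1}(1-(n+2j)/n^2)=\Omega(1)$, and given this event it is distributed as $\G(n,m)$.
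Hence
\begin{equation}\label{eqsimple}
\Erw[X(\G(n,m))]\leq O(1)\cdot\Erw[X(\G_m^*)]\qquad\mbox{for every function }X\geq0.
\end{equation}

For $\sigma:[n]\to[k]$ and $U\subset[n]$ we measure how unevenly $\sigma$ splits $U$ by
$$\Delta(\sigma,U)=\sum_{i=1}^k\Big(\frac{|U\cap\sigma^{-1}(i)|}n-\frac{|U|}{kn}\Big)^2.$$
Put $\Delta(\sigma)=\Delta(\sigma,[n])$ and call $\sigma$ {\em $\eta$-balanced} if $\Delta(\sigma)\leq\eta$.
Expanding the squares gives
\begin{equation}\label{eqpairs}
n^{-2}\,|\{(v,w)\in U^2:\sigma(v)\neq\sigma(w)\}|=q\,(|U|/n)^2-\Delta(\sigma,U).
\end{equation}

\subsection{The first moment}
Set $z_m=k^nq^m$.
By~\eqref{eqpairs}, a map $\sigma$ is a coloring of $\G_m^*$ with probability $(q-\Delta(\sigma))^m$.
Therefore, for any $\eta>0$,
\begin{equation}\label{eqbal}
\Erw\,|\{\sigma\in\cS(\G_m^*):\Delta(\sigma)>\eta\}|\leq e^{-\eta m}z_m.
\end{equation}
For a graph $G$ on $[n]$ let $L(G)=Z(G)/z_{|E(G)|}$.
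Then~\eqref{eqH} says that $L^{1/n}\to1$ in probability.

\begin{lemma}\label{Lemma_mono}
Let $m\leq M=O(n)$. Then $L(\G(n,m))\leq n$ \whp\
If $L(\G(n,M))^{1/n}\to1$ in probability, possibly along a subsequence, then $L(\G(n,m))^{1/n}\to1$ in probability along the same subsequence.
\end{lemma}
\begin{proof}
Obtain $\G(n,M)$ from $\G(n,m)$ by adding uniformly random new edges one at a time.
In each step a given coloring survives with probability at most $(qn^2/2)/(\binom n2-M)=q(1+O(1/n))$.
Thus $\Erw[L(\G(n,M))\mid\G(n,m)]\leq O(1)L(\G(n,m))$.
By Markov's inequality, $L(\G(n,M))\leq nL(\G(n,m))$ with probability $1-O(1/n)$.
Applied to the pair $(0,m)$ this gives the first assertion, and then the second one follows.
\end{proof}

\subsection{The condensation threshold}\label{Sec_cond}
This subsection reconciles~\eqref{eqdc} with~\eqref{eqH} and is not used in the proof of Theorem~\ref{Thm_gen}.
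Let $\G_{n,p}$ denote the binomial random graph.

\begin{theorem}[{\cite[Theorem~2.1]{Cond} for $k\geq k_0$, \cite[Theorem~1.2]{CKPZ} for $k\geq3$}]\label{Thm_limit}
There is a number $d_*$ such that $\Erw[Z(\G_{n,D/n})^{1/n}]$ converges to $kq^{D/2}$ if $0<D<d_*$, while its limit superior is smaller than $kq^{D/2}$ if $D>d_*$.
\end{theorem}

In~\cite{CKPZ} the statement is made in probability, which implies the above because $Z^{1/n}\leq k$.

\begin{corollary}\label{Cor_H}
Condition~\eqref{eqH} holds for all $0<D<\dc$.
\end{corollary}
\begin{proof}
The graph $\G_{n,D/n}$ has $(D/2+o(1))n$ edges \whp, and Lemma~\ref{Lemma_mono} applies to it after conditioning on this number.
In either model $Z^{1/n}$ is bounded, and \whp\ it is at most $kq^{D/2}+o(1)$.
So along any subsequence, its mean tends to $kq^{D/2}$ if and only if $L^{1/n}\to1$ in probability.

Let $0<D<\dc$.
By~\eqref{eqdc}, condition~\eqref{eqH} holds along a subsequence.
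Lemma~\ref{Lemma_mono} transfers this to $\G_{n,D'/n}$ for every $0<D'<D$, so $D'\leq d_*$ by Theorem~\ref{Thm_limit}.
It follows that $\dc\leq d_*$.
Now pick $D''\in(D,d_*)$.
Then $L(\G_{n,D''/n})^{1/n}\to1$ in probability along all $n$, and Lemma~\ref{Lemma_mono} gives~\eqref{eqH}.
\end{proof}

\subsection{A tail bound}
We use the bounded differences inequality.

\begin{lemma}[\cite{McD}]\label{Lemma_tail}
Let $Y$ be a function of $N$ independent random variables that changes by at most $c$ when one of them is altered.
Then for $s>0$ both $\pr[Y\geq\Erw Y+s]$ and $\pr[Y\leq\Erw Y-s]$ are at most $\exp(-2s^2/(Nc^2))$.
\end{lemma}

\section{The planted model}\label{Sec_planted}

\noindent{\em In this section we assume~\eqref{eqH} and put $M=\lceil Dn/2\rceil$. Events and random variables refer to the edge sequence $\G_M^*$.}

\begin{proposition}\label{Prop_rare}
If $\cA=\cA_n$ is an event with $\pr[\cA]\leq e^{-\Omega(n)}$, then $\Erw[Z\,\one_\cA]\leq e^{-\Omega(n)}z_M$.
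\end{proposition}

For a non-constant $\sigma:[n]\to[k]$, the {\em planted model} $\pr_\sigma$ is the law of $\G_M^*$ given that $\sigma$ is a coloring.
Under $\pr_\sigma$ the $M$ edges are independent and uniform among the pairs that are bichromatic under $\sigma$.
Summing over non-constant $\sigma$, we have for every event $\mathcal E$
\begin{equation}\label{eqplant}
\Erw[Z\,\one_{\mathcal E}]=z_M\cdot k^{-n}\sum_\sigma(1-\Delta(\sigma)/q)^M\,\pr_\sigma[\mathcal E].
\end{equation}

A single edge can destroy all colorings, so we replace $Z$ by a more robust upper bound.
Fix $\delta>0$, and then $\beta>0$ so large that $(1+e^{-\beta}/q)^M\leq e^{\delta n}$.
Let $h(\tau)$ be the number of edges that are monochromatic under $\tau$, counted with multiplicity, and set
$$Y=\frac1n\ln\Big(\frac1{z_M}\sum_{\tau:[n]\to[k]}e^{-\beta h(\tau)}\Big).$$
Since a random edge is bichromatic under $\tau$ with probability at most $q$, we have
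\begin{equation}\label{eqY}
Z\leq e^{nY}z_M\qquad\mbox{and}\qquad\Erw[e^{nY}]\leq\frac{k^n(q+e^{-\beta})^M}{z_M}\leq e^{\delta n}.
\end{equation}
Altering one edge changes $Y$ by at most $\beta/n$.
Hence Lemma~\ref{Lemma_tail} gives, for all non-constant $\sigma$ and all $s>0$,
\begin{equation}\label{eqconc}
\pr_\sigma[|Y-\Erw_\sigma Y|\geq s]\leq2\exp\big(-2s^2n^2/(\beta^2M)\big).
\end{equation}

\begin{lemma}\label{Lemma_mean}
There is a constant $\eta\in(0,1/6)$ such that $\Erw_\sigma Y\leq3\delta$ for all $\eta$-balanced $\sigma$.
\end{lemma}
\begin{proof}
We first find one suitable map.
By~\eqref{eqH} and~\eqref{eqsimple}, $Z\geq e^{-o(n)}z_M$ with probability $\Omega(1)$.
By~\eqref{eqY} and Markov's inequality, $Y\leq2\delta$ \whp\
Therefore $\Erw[Z\,\one\{Y\leq2\delta\}]\geq e^{-o(n)}z_M$, and by~\eqref{eqplant} some $\sigma^*$ satisfies
$$(1-\Delta(\sigma^*)/q)^M\cdot\pr_{\sigma^*}[Y\leq2\delta]\geq e^{-o(n)}.$$
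Both factors are at most one, so each is at least $e^{-o(n)}$.
The first shows that $\Delta(\sigma^*)=o(1)$.
The second, together with~\eqref{eqconc}, shows that $\Erw_{\sigma^*}Y\leq2\delta+o(1)$.

Now fix $\eta\in(0,1/6)$ and let $\sigma$ be $\eta$-balanced.
As $\sigma^*$ is $\eta$-balanced too, corresponding color classes differ in size by at most $2\sqrt\eta\,n$.
Permuting the vertices does not affect $\Erw_\sigma Y$, so we may assume that $\sigma$ and $\sigma^*$ differ on at most $k\sqrt\eta\,n$ vertices.
Their sets of bichromatic pairs then have a symmetric difference of size at most $2k\sqrt\eta\,n^2$, and each has size at least $(q-\eta)n^2\geq n^2/2$.
Thus we can couple $\pr_\sigma$ and $\pr_{\sigma^*}$ so that each of the $M$ edges differs with probability at most $4k\sqrt\eta$.
It follows that
$$\Erw_\sigma Y\leq\Erw_{\sigma^*}Y+4k\sqrt\eta\,\beta M/n,$$
which is at most $3\delta$ if $\eta$ is a small enough constant.
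\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_rare}]
Choose $\delta>0$ such that $\pr[\cA]\leq e^{-5\delta n}$, and take $\beta,Y,\eta$ as above.
Lemma~\ref{Lemma_mean} and~\eqref{eqconc} show that $\pr_\sigma[Y>4\delta]\leq e^{-\Omega(n)}$ uniformly for $\eta$-balanced $\sigma$.
Using~\eqref{eqplant} for these maps and~\eqref{eqbal} for the others, we get $\Erw[Z\,\one\{Y>4\delta\}]\leq e^{-\Omega(n)}z_M$.
On the other hand, \eqref{eqY} gives
$\Erw[Z\,\one_\cA\one\{Y\leq4\delta\}]\leq e^{4\delta n}z_M\pr[\cA]\leq e^{-\delta n}z_M$.
\end{proof}

\section{Analysis of the overlap}\label{Sec_overlap}

\noindent{\em In this section we assume~\eqref{eqH} and let $m=m(n)$ be any sequence with $m\sim dn/2$, where $0<d<D$.}

\medskip\noindent
For a map $\varphi:[a]\to[n]$ let $\mu_{G,\varphi}$ be the law of $\SIGMA\circ\varphi\in[k]^a$ under $\mu_G$, and let $\nu_a$ be the uniform distribution on $[k]^a$.
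Our goal is to show that these two are close for most $\varphi$.

\begin{proposition}\label{Prop_indep}
For every fixed $a\geq1$ we have $\sum_{\varphi:[a]\to[n]}\Erw\TV{\mu_{\G(n,m),\varphi}-\nu_a}=o(n^a)$.
\end{proposition}

The following lemma is the heart of the proof.

\begin{lemma}\label{Lemma_split}
For every $\eps>0$, \whp\ $\G(n,m)$ is $k$-colorable and
$$\max_{U\subset[n]}\bck{\one\{\Delta(\SIGMA,U)>\eps\}}_{\G(n,m)}\leq e^{-\Omega(n)}.$$
\end{lemma}
\begin{proof}
Let $N(G)=\max_U|\{\sigma\in\cS(G):\Delta(\sigma,U)>\eps\}|$.
By~\eqref{eqH} and Lemma~\ref{Lemma_mono}, $Z(\G(n,m))\geq e^{-o(n)}z_m$ \whp\
In view of~\eqref{eqsimple} and Markov's inequality, it thus suffices to prove that
\begin{equation}\label{eqN}
\Erw[N(\G_m^*)]\leq e^{-\Omega(n)}z_m.
\end{equation}

Let $M=\lceil Dn/2\rceil$ and regard $\G_M^*$ as $\G_m^*$ followed by $t=M-m=\Theta(n)$ {\em new} edges.
Let $U$ be a set that attains the maximum in $N(\G_m^*)$, chosen as a function of $\G_m^*$, and put $u=|U|/n$.
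Consider the event
$$\cA=\{\mbox{at most $(u^2-\eps/2)t$ new edges lie in $U^2$}\}.$$
Given $\G_m^*$, the new edges lie in $U^2$ independently with probability $u^2$.
So $\pr[\cA]\leq\exp(-\eps^2t/2)$ by Lemma~\ref{Lemma_tail}, and Proposition~\ref{Prop_rare} provides a constant $c>0$ such that
\begin{equation}\label{equpper}
\Erw[Z(\G_M^*)\one_\cA]\leq e^{-cn}z_M.
\end{equation}

Fix $0<\eta<\min\{\eps/4,q\}$ so small that $(q-\eta)^t\geq e^{-cn/2}q^t$.
Let $N'$ be the number of $\eta$-balanced $\sigma\in\cS(\G_m^*)$ with $\Delta(\sigma,U)>\eps$.
Condition on $\G_m^*$ and consider one such $\sigma$.
It remains a coloring of $\G_M^*$ with probability at least $(q-\eta)^t$.
Given that it does, the new edges are still independent, and by~\eqref{eqpairs} each lies in $U^2$ with probability
$$\frac{qu^2-\Delta(\sigma,U)}{q-\Delta(\sigma)}
 =u^2-\frac{\Delta(\sigma,U)-u^2\Delta(\sigma)}{q-\Delta(\sigma)}\leq u^2-\frac{3\eps}4.$$
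By Lemma~\ref{Lemma_tail}, $\cA$ then occurs with conditional probability at least $1-\exp(-\eps^2t/8)\geq1/2$.
Summing over $\sigma$ and averaging over $\G_m^*$, we obtain
\begin{equation}\label{eqlower}
\Erw[Z(\G_M^*)\one_\cA]\geq\tfrac12e^{-cn/2}q^t\,\Erw[N'].
\end{equation}
Since $z_M=q^tz_m$, \eqref{equpper} and~\eqref{eqlower} yield $\Erw[N']\leq2e^{-cn/2}z_m$.
Adding the bound~\eqref{eqbal} for the colorings that are not $\eta$-balanced proves~\eqref{eqN}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_indep}]
Define the {\em overlap} $R(\sigma,\tau)=n^{-1}|\{v:\sigma(v)=\tau(v)\}|$.
For any $k$-colorable graph $G$ on $[n]$ we have
$\|\mu_{G,\varphi}-\nu_a\|_2^2=\bck{\one\{\SIGMA\circ\varphi=\TAU\circ\varphi\}}_G-k^{-a}$.
Averaging over $\varphi$ gives
\begin{equation}\label{eqoverlap}
n^{-a}\sum_{\varphi:[a]\to[n]}\|\mu_{G,\varphi}-\nu_a\|_2^2=\bck{R(\SIGMA,\TAU)^a}_G-k^{-a}.
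\end{equation}
Moreover,
$$R(\sigma,\tau)-\frac1k=\sum_{i=1}^k\Big(\frac{|\tau^{-1}(i)\cap\sigma^{-1}(i)|}{n}-\frac{|\tau^{-1}(i)|}{kn}\Big)
 \leq\sum_{i=1}^k\sqrt{\Delta(\sigma,\tau^{-1}(i))}.$$
Condition on $\TAU$ and apply Lemma~\ref{Lemma_split} to its $k$ color classes.
This shows that for every $\eps>0$, \whp\ we have $\bck{R(\SIGMA,\TAU)^a}_{\G(n,m)}\leq(1/k+k\sqrt\eps)^a+o(1)$.
Hence for $G=\G(n,m)$ the left side of~\eqref{eqoverlap} tends to zero in probability.
By Cauchy-Schwarz, so does the average over $\varphi$ of $\TV{\mu_{G,\varphi}-\nu_a}$.
As this average is bounded by one, the assertion follows.
\end{proof}

\section{Establishing local weak convergence}\label{Sec_lwc}

\noindent{\em Until Theorem~\ref{Thm_gen} is proved we assume~\eqref{eqH}, $0<d<D$ and $m=\lceil dn/2\rceil$.}

\medskip\noindent
Let $F$ be a forest on $[a]$.
A {\em copy} of $F$ in $G$ is an injection $\varphi:[a]\to[n]$ that maps every edge of $F$ to an edge of $G$.

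\begin{proposition}\label{Prop_copies}
If $F$ is a fixed forest on $[a]$ with $b$ edges, then
$$\Erw\sum_{\varphi\text{ copy of $F$ in $\G$}}\TV{\mu_{\G,\varphi}-\mu_F}=o(n^{a-b}).$$
\end{proposition}
\begin{proof}
Let $\varphi$ be a copy of $F$ in a graph $G$ with $m$ edges, and obtain $H$ from $G$ by deleting the $b$ edges of this copy.
We claim that
\begin{equation}\label{eqcavity}
\TV{\mu_{G,\varphi}-\mu_F}\leq2k^a\TV{\mu_{H,\varphi}-\nu_a}.
\end{equation}
If $H$ has no coloring, this holds by our convention.
Otherwise write $\mu=\mu_{H,\varphi}$, $\nu=\nu_a$ and $S=\cS(F)$, so that $\nu(S)\geq k^{-a}$.
If $\mu(S)=0$, then $\TV{\mu-\nu}\geq k^{-a}$ and~\eqref{eqcavity} holds again.
If $\mu(S)>0$, then $\mu_{G,\varphi}=\mu(\,\cdot\,|S)$ and $\mu_F=\nu(\,\cdot\,|S)$.
In this case~\eqref{eqcavity} follows because for all $S'\subset S$,
$$\Big|\frac{\mu(S')}{\mu(S)}-\frac{\nu(S')}{\nu(S)}\Big|
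 \leq\frac{|\mu(S)-\nu(S)|+|\mu(S')-\nu(S')|}{\nu(S)}\leq2k^a\TV{\mu-\nu}.$$

The pair $(H,\varphi)$ determines $(G,\varphi)$.
Hence, summing~\eqref{eqcavity} over all $(G,\varphi)$, we bound the expectation in question by
$$2k^a\binom{\binom n2}{m-b}\binom{\binom n2}{m}^{-1}\sum_{\varphi:[a]\to[n]}\Erw\TV{\mu_{\G(n,m-b),\varphi}-\nu_a}.$$
The ratio of the binomial coefficients is $O(n^{-b})$, and the sum is $o(n^a)$ by Proposition~\ref{Prop_indep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_gen}]
Fix $l$ and $\omega$.
We use the standard local description of the uncolored random graph, which comes from breadth-first search (see, e.g., \cite[Section~2]{DM}):
one can couple $(\G,\vv_1,\ldots,\vv_l)$ with $(\T^1,\ldots,\T^l)$ so that \whp
\begin{equation}\label{eqlocal}
\mbox{the balls $\partial^\omega(\G,\vv_i)$ are pairwise disjoint and $\partial^\omega(\G,\vv_i)\cong\partial^\omega\T^i$ for all $i\in[l]$.}
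\end{equation}
Given the shapes of the balls, the relative order of their vertices is uniformly random on both sides.
So the coupling can be chosen such that these isomorphisms preserve the order.

Let $\eps>0$.
By~\eqref{eqlocal} there is a constant $K$ such that, with probability at least $1-\eps$, the union $B$ of the balls is a forest with $l$ components and at most $K$ vertices.
In that case $B$ is the image of a copy $\varphi$ of a forest $F$ on some $[a]$, $a\leq K$, with $a-l$ edges, where $\varphi(i)=\vv_i$ for $i\in[l]$.
The pair $(F,\varphi)$ determines the roots, and each tuple of roots has probability $n^{-l}$.
Summing over the finitely many such $F$, we obtain from Proposition~\ref{Prop_copies}
$$\Erw\TV{\mu_{\G|B}-\mu_B}\leq\eps+n^{-l}\sum_F\Erw\sum_{\varphi\text{ copy of $F$ in $\G$}}\TV{\mu_{\G,\varphi}-\mu_F}=\eps+o(1).$$
This proves~\eqref{eqTV}.

It remains to translate~\eqref{eqTV} into weak convergence.
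Let $\partial^\omega$ act on $\cG_k^l$ coordinatewise.
Define the distance of $\Gamma,\Gamma'\in\cG_k^l$ as $\inf\{2^{-\omega}:\omega\geq0,\ \partial^\omega\Gamma=\partial^\omega\Gamma'\}$, with $\inf\emptyset=2$.
This metric is bounded and separable, and it induces the topology of $\cG_k^l$.
Therefore the corresponding Wasserstein distance $W$ metrises the weak topology of $\cP(\cG_k^l)$.
By coupling the truncations optimally, we see that
\begin{equation}\label{eqW}
W(\pi,\pi')\leq2^{-\omega}+2\TV{\partial^\omega\pi-\partial^\omega\pi'}\qquad\mbox{for all }\pi,\pi'\in\cP(\cG_k^l),
\end{equation}
where $\partial^\omega\pi$ is the image of $\pi$ under $\partial^\omega$.

By Lemma~\ref{Lemma_split}, $\G$ is $k$-colorable \whp\
On this event let $\pi=\lambda(\G,\vv_1,\ldots,\vv_l)$, and let $\pi'=\bigotimes_i\lambda(\T^i)$.
If~\eqref{eqlocal} holds, then $\partial^\omega\pi$ and $\partial^\omega\pi'$ are the images of $\mu_{\G|B}$ and $\mu_B$ under one and the same map,
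which sends a coloring of $B$ to the isomorphism classes of the $l$ colored balls.
Hence~\eqref{eqTV} and~\eqref{eqW} give $W(\pi,\pi')\leq2^{-\omega}+o(1)$ \whp\
Consequently, for every bounded $f:\cP(\cG_k^l)\to\mathbb R$ that is $1$-Lipschitz with respect to $W$,
$$\limsup_{n\to\infty}\Big|\int f\,\mathrm d\LAMBDA_{n,m,k}^l-\int f\,\mathrm d\THETA_{d,k}^l\Big|\leq2^{-\omega}.$$
Since $\omega$ is arbitrary and bounded Lipschitz functions determine weak convergence, $\LAMBDA_{n,m,k}^l\to\THETA_{d,k}^l$.
Finally, we have only compared graphs with the same number $n$ of vertices, so the entire argument applies along any subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main} and Corollary~\ref{Cor_TV}]
Pick $D\in(d,\dc)$.
Then~\eqref{eqH} holds by Corollary~\ref{Cor_H}, and Theorem~\ref{Thm_gen} applies.
\end{proof}

\end{document}
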